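# Slice knots bounding punctured Klein bottles: a proof by one regluing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ray proved that if a slice knot bounds a punctured Klein bottle with zero framing, then the surgery curve on that surface is slice in a $\mathbb Z[\frac12]$-homology ball. We give a short direct proof, including her integral refinements. We cap the surface with the slice disc and reglue a neighbourhood of the resulting closed Klein bottle, exchanging two circle coordinates. The surgery curve then bounds a disc, because it is parallel to the boundary of a fibre.

## 1. Introduction

Manifolds and embeddings are smooth, and homology has integer coefficients. Put $\Lambda=\mathbb Z[\frac12]$. A *$\Lambda$-ball* is a compact oriented 4-manifold with boundary $S^3$ and the $\Lambda$-homology of a point. The homological condition says that its reduced homology groups are finite 2-groups. A knot is *$\Lambda$-slice* if it bounds a properly embedded disc in a $\Lambda$-ball.

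A *punctured Klein bottle* is a Klein bottle with an open disc removed. Let $F\subset S^3$ be one, with boundary $K$. The *framing* of $F$ is the linking number of $K$ with a parallel copy in $F$. The *self-linking* $s(J)$ of a two-sided simple closed curve $J\subset F$ is defined in the same way.

**Theorem (Ray [10]).** *Let $K$ bound a punctured Klein bottle $F\subset S^3$ with framing zero. Let $J$ be any two-sided non-separating simple closed curve in the interior of $F$.*

**(a)** *$J$ is homologically essential in $F$, and $s(J)=0$.*

**(b)** *$K$ is $\Lambda$-slice if and only if $J$ is $\Lambda$-slice.*

**(c)** *If $K$ is slice in $B^4$, then $J$ bounds a disc $\Delta$ in a $\Lambda$-ball $B$ such that:*

- *$\pi_1(B)$ is normally generated by one element, a meridian of $K$;*
- *$H_1(B)\cong H_2(B)\cong\mathbb Z/2$ and $H_3(B)=H_4(B)=0$;*
- *$H_1(B\setminus\Delta)\cong\mathbb Z$, and the meridian of $J$ is twice a generator.*

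Such curves $J$ exist: the core of the orientation-preserving band in any disc–band form of $F$ is one. So (a) and (b) contain the Main Theorem of [10], and (c) is the refinement in [10, Theorem 4.4].

### Previous proofs

Ray proves (a) by counting band crossings. Her proof that $J$ is $\Lambda$-slice uses three further results. Here $M_K$ denotes zero-surgery on $K$.

1. $K$ is concordant to a satellite $Q(J)$, where the pattern $Q$ has winding number two and is ribbon as a knot in $S^3$. This is [10, Proposition 3.1], which follows an argument of Cochran, Friedl and Teichner [5].
2. For such a pattern, $M_{Q(J)}$ is $\Lambda$-homology cobordant to $M_J$. This is a theorem of Cochran, Franklin, Hedden and Horn [4, Theorem 2.1].
3. A knot is $\Lambda$-slice exactly when its zero-surgery is $\Lambda$-homology cobordant to $S^1\times S^2$ [4, Proposition 1.5].

For (c), she reopens these constructions and follows the fundamental group through the stacked cobordisms.

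This is the simplest proof I know of in the literature. Cochran, Davis and Ray [3] extend its application to cables to all patterns of non-zero winding number, again using 2 and 3. For orientable surfaces there is also a direct cobordism from $M_K$ to $M_J$, due to Cochran, Harvey and Leidy [6] (see [2, §2]). An adaptation of it could replace 1 and 2. It would still require attaching handles to a zero-surgery, identifying the new boundary, and applying 3.

### What is new

The theorem is Ray's, and the new contribution is the proof. We obtain $B$ from the given ball by a single regluing in its interior, and we write down $\Delta$ explicitly. The boundary sphere and the knot $J$ are never altered, so no 3-manifold or knot has to be recognised afterwards. None of 1–3 is used or reproved. The argument needs no diagrams, satellites, auxiliary knots, zero-surgeries or handle moves. It also identifies $\pi_1(B)$, which is $\mathbb Z/2$ if we start from a ribbon disc (§4).

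Surgery along Klein bottles is a known operation in symplectic topology. Nemirovski [8] uses a closely related regluing, modelled on Luttinger surgery, to study Lagrangian Klein bottles; see also [7]. Step 4 below has a mod 2 counterpart in his paper. Regluings along annuli were used to construct slice knots by Cochran and Davis [1] and by Park [9].

### Tools

Besides basic surface and bundle theory and Poincaré–Lefschetz duality, we use two standard facts.

**(F)** *If $D$ is a properly embedded disc in a $\Lambda$-ball, the zero framing of $\partial D$ extends to a nowhere-zero normal field on $D$.* Indeed, the normal bundle of $D$ is trivial, and a parallel copy $D'$ satisfies $\operatorname{lk}(\partial D,\partial D')=D\cdot D'=0$.

**(V)** *Filling a boundary component of a connected 4-manifold with a $D^2$-bundle over a closed surface divides $\pi_1$ by the normal closure of the fibre circle.* This is van Kampen's theorem. The fundamental group of the circle bundle maps onto that of the disc bundle, with kernel generated by the fibre.

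## 2. The curve $J$

Since $J$ is non-separating, some closed curve crosses it exactly once. Hence $J$ is homologically essential.

Remove an open annular neighbourhood of $J$ from $F$. Call the remaining surface $P$, and orient its two new boundary curves $J_1,J_2$ parallel to $J$. The surface $P$ is connected, has three boundary circles, and has Euler characteristic $-1$. So it is a pair of pants. An orientation of $P$ cannot extend across the annulus, because $F$ is non-orientable. Thus, for suitable orientations of $P$ and $K$,

$$\partial P=K-J_1-J_2. \tag{1}$$

Push $P$ off itself in $S^3$, and denote the pushed-off objects by primes. Since $P\cap P'=\emptyset$, the framing of $F$ equals

$$\operatorname{lk}(K,K')=\operatorname{lk}(J_1+J_2,\;K')=\operatorname{lk}(J_1+J_2,\;J_1'+J_2')=4s(J).$$

So $s(J)=0$, which proves (a).

Suppose that $J$ bounds a disc in a $\Lambda$-ball. By (a) and (F), the curves $J_1$ and $J_2$ bound disjoint parallel copies of it. Their union with $P$ is a disc with boundary $K$. Pushing its interior off $S^3$ and rounding corners shows that $K$ is $\Lambda$-slice. This is the usual argument for the easy direction of (b).

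## 3. The regluing

Now let $K$ bound a disc $D$ in a $\Lambda$-ball $W$. Steps 1–3 prove that $J$ is $\Lambda$-slice, and Step 4 proves (c).

### Step 1. Close up the Klein bottle

Choose a collar $S^3\times[0,2]$ of $\partial W=S^3\times\{0\}$ that meets $D$ in $K\times[0,2]$. With its corner rounded,

$$\Sigma=(F\times\{1\})\cup\big(D\setminus (K\times[0,1))\big)$$

is a closed Klein bottle in the interior of $W$. Cutting it along $J\times\{1\}$ gives an annulus, since $P$ is a pair of pants. We may therefore write

$$\Sigma=S^1\times[0,1]\,\big/\,(z,1)\sim(\bar z,0),$$

where $S^1\subset\mathbb C$ and $J\times\{1\}$ is the circle $S^1\times\{\frac12\}$.

The surface $\Sigma$ has a nowhere-zero normal field $v$. In the collar, $\Sigma$ is part of the boundary of the 3-manifold $F\times[1,2]$, with the same corner rounded. There we let $v$ be the outward normal, tangent to that 3-manifold. Along $K\times\{2\}$ this field gives the framing of $F$, which is zero. By (F), it extends over the rest of $D$.

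The normal bundle of $\Sigma$ thus splits as $\mathbb Rv\oplus L$. Since $W$ is orientable, $L$ is the orientation line bundle of $\Sigma$. Taking $v$ as the positive real direction and $L$ as the imaginary axis, we obtain a tubular neighbourhood

$$N=S^1\times D^2\times[0,1]\,\big/\,(z,w,1)\sim(\bar z,\bar w,0).$$

Its boundary contains the two circles

$$\ell=S^1\times\{1\}\times\{\tfrac12\},\qquad \mu=\{1\}\times S^1\times\{0\}.$$

The circle $\mu$ is a meridian of $\Sigma$. It is isotopic in $\partial N$ to a meridian of $K\times\{2\}$, and this is the meridian of $K$ meant in (c).

The circle $\ell$ is the push-off of $J\times\{1\}$ along $v$, which there points straight towards $\partial W$. Take $N$ of small radius $\varepsilon$ in a metric that is a product on the collar. Then

$$A=J\times[0,1-\varepsilon]$$

is a properly embedded annulus in $E=W\setminus\operatorname{int}N$, running from $J\subset S^3$ to $\ell$.

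### Step 2. Exchange the two circles

The gluing relation is symmetric in $z$ and $w$. So

$$N'=D^2\times S^1\times[0,1]\,\big/\,(z,w,1)\sim(\bar z,\bar w,0)$$

is diffeomorphic to $N$ and has the same boundary. Its fibre circle is $\ell$ instead of $\mu$. Define

$$B=E\cup N',\qquad \Delta=A\cup\big(D^2\times\{1\}\times\{\tfrac12\}\big).$$

Then $\partial B=S^3$, and $\Delta$ is a properly embedded disc with boundary $J$. The manifold $B$ is orientable, because it consists of two orientable pieces glued along a connected boundary component.

### Step 3. $B$ is a $\Lambda$-ball

The annulus $A$ homotopes $\ell$ into the simply connected boundary component $S^3$ of $E$. So $\ell$ is null-homotopic in $E$. Applying (V) to the two fillings gives

$$\pi_1(B)\cong\pi_1(E),\qquad \pi_1(W)\cong\pi_1(B)/\langle\!\langle\mu\rangle\!\rangle. \tag{2}$$

The circles $\{1\}\times S^1\times\{t\}$, for $0\le t\le1$, form a homotopy from $\mu$ to its reverse. Hence $2\mu=0$ in $H_1(B)$. By (2), $H_1(B)/\langle\mu\rangle\cong H_1(W)$. Therefore $H_1(B)$ is a finite 2-group.

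Since $\partial B=S^3$, duality gives

$$H_4(B)=0,\qquad H_3(B)\cong H^1(B)=0,\qquad H_2(B)\cong H^2(B).$$

Since $N'\cong N$, we have $\chi(B)=\chi(W)=1$, and so $b_2(B)=0$. By universal coefficients,

$$H_2(B)\cong H^2(B)\cong\operatorname{Ext}(H_1(B),\mathbb Z)\cong H_1(B). \tag{3}$$

Thus $B$ is a $\Lambda$-ball. This completes the proof of (b), and with it Ray's Main Theorem. ∎

### Step 4. The integral refinements

The core $\{z=0\}$ of $N'$ is a Klein bottle that meets $\Delta$ transversely in the single point $(0,1,\frac12)$. Removing a small disc about this point leaves a punctured Klein bottle in $B\setminus\Delta$. Its boundary is a meridian $m$ of $\Delta$, which is homologous to the meridian of $J$.

The curve $\{0\}\times S^1\times\{0\}$ is two-sided and non-separating on this surface. It is homotopic to $\mu$ in $B\setminus\Delta$ through the circles $\{r\}\times S^1\times\{0\}$, for $0\le r\le1$. Applying (1) to this surface, and orienting $m$ suitably, gives

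$$m=2\mu\quad\text{in }H_1(B\setminus\Delta).$$

By excision, $H_2(B,B\setminus\Delta)\cong\mathbb Z$ and $H_1(B,B\setminus\Delta)=0$. So the exact sequence of the pair reads

$$H_2(B)\longrightarrow\mathbb Z\xrightarrow{\;1\mapsto m\;}H_1(B\setminus\Delta)\longrightarrow H_1(B)\longrightarrow0.$$

As $H_2(B)$ is finite, $m$ has infinite order.

Now take $W=B^4$. By (2), $\mu$ normally generates $\pi_1(B)$, so it generates $H_1(B)$. The sequence then shows that $H_1(B\setminus\Delta)$ is generated by $\mu$ and $m=2\mu$. It is therefore infinite cyclic with generator $\mu$, and its quotient by $m$ is $H_1(B)\cong\mathbb Z/2$. By (3), $H_2(B)\cong\mathbb Z/2$ as well. The groups $H_3(B)$ and $H_4(B)$ vanish by Step 3. This proves (c). ∎

## 4. Two by-products

Neither of the following is needed for the theorem.

**Ribbon discs.** By (2), $\pi_1(B)\cong\pi_1(W\setminus\Sigma)$. This lets us sharpen the first assertion of (c).

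**Proposition.** *If $W=B^4$ and $\pi_1(S^3\setminus K)\to\pi_1(B^4\setminus D)$ is onto, as it is for a ribbon disc, then $\pi_1(B)\cong\mathbb Z/2$.*

*Proof.* Leave the corner of $\Sigma$ unrounded, and cut $B^4\setminus\Sigma$ along $S^3\times\{1\}$. The outer piece deformation retracts to $S^3$. The inner piece is homotopy equivalent to $B^4\setminus D$. They meet in the connected set $S^3\setminus F$. Hence

$$\pi_1(B)\cong\pi_1(B^4\setminus D)/\langle\!\langle\pi_1(S^3\setminus F)\rangle\!\rangle.$$

By hypothesis, this is a quotient of $G=\pi_1(S^3\setminus K)/\langle\!\langle\pi_1(S^3\setminus F)\rangle\!\rangle$.

Now $S^3\setminus K$ is the union of $S^3\setminus F$ and an open tubular neighbourhood of $\operatorname{int}F$. Their intersection is homotopy equivalent to the orientation double cover $\widetilde F$, which is connected. Van Kampen's theorem gives $G\cong\pi_1(F)/\pi_1(\widetilde F)\cong\mathbb Z/2$. Since $H_1(B)\ne0$, the result follows. ∎

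**Why the orientable case differs.** Steps 1 and 2 also work for a non-separating curve on a genus one Seifert surface of a slice knot, with the conjugations omitted. What fails is the relation $2\mu=0$. By Alexander duality, $H_1(B)\cong H_1(B^4\setminus\Sigma)\cong\mathbb Z$, so $B$ is not a rational homology ball. This is consistent with the counterexamples to Kauffman's conjecture in [1].

## References

Statement numbers refer to the arXiv versions.

1. T. D. Cochran and C. W. Davis, *Counterexamples to Kauffman's conjectures on slice knots*, Adv. Math. 274 (2015). arXiv:1303.4418.
2. T. D. Cochran and C. W. Davis, *Cut open null-bordisms and derivatives of slice knots*. arXiv:1511.07295.
3. T. D. Cochran, C. W. Davis and A. Ray, *Injectivity of satellite operators in knot concordance*, J. Topol. 7 (2014). arXiv:1205.5058.
4. T. D. Cochran, B. D. Franklin, M. Hedden and P. D. Horn, *Knot concordance and homology cobordism*, Proc. Amer. Math. Soc. 141 (2013). arXiv:1102.5730.
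5. T. D. Cochran, S. Friedl and P. Teichner, *New constructions of slice links*, Comment. Math. Helv. 84 (2009).
6. T. D. Cochran, S. Harvey and C. Leidy, *Derivatives of knots and second-order signatures*, Algebr. Geom. Topol. 10 (2010).
7. X. Dai, B. Hao and S. Ning, *Geography of Klein bottle Luttinger surgery*. arXiv:2611.23681.
8. S. Nemirovski, *Homology class of a Lagrangian Klein bottle*, Izv. Math. 73 (2009). arXiv:math/0106122.
9. J. Park, *A construction of slice knots via annulus modifications*. arXiv:1512.00401.
10. A. Ray, *Slice knots which bound punctured Klein bottles*, Algebr. Geom. Topol. 13 (2013), 2713–2731. arXiv:1207.0838.
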